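\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mgen}{\mathcal{M}_{\mathrm{gen}}}
\newcommand{\Mdis}{\mathcal{M}_{\mathrm{dis}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\dist}{\operatorname{dist}}

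\begin{document}

\title{Prescribed saturated sets and non-Borel sets of distribution measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invariant measure is a distribution measure if the empirical measures of some orbit accumulate on it. In this article we show that the set of distribution measures need not be Borel, which answers a question of Pacifico and Sanhueza. There are counterexamples among subshifts in which every point is generic, among $C^\infty$ diffeomorphisms of any compact manifold of dimension at least two, and among real-analytic diffeomorphisms. More generally, we determine which saturated sets can be made non-empty by enlarging a given system without adding invariant measures: the corresponding family of continua is an arbitrary analytic set containing the original family. On the positive side, the distribution measures form a $G_\delta$ set whenever every point is almost periodic.
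\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem provides every ergodic measure with orbits that are distributed according to it. For a non-ergodic measure, the existence of such an orbit depends on the topology of the system. To be precise, let $(X,f)$ be a dynamical system, that is, a continuous self-map of a non-empty compact metric space. Let $\cM(X)$ and $\cM_f(X)$ be the spaces of Borel probability measures and of invariant ones. For $x\in X$, let $V_f(x)$ be the set of accumulation points of the empirical measures
$$\cE_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}.$$
It is a continuum (a non-empty compact connected set) in $\cM_f(X)$ \cite[Proposition 3.8]{DGS}. The point $x$ is \emph{generic} for $\mu$ if $V_f(x)=\{\mu\}$. The \emph{saturated set} of a continuum $K$ is $G_K=\{x:V_f(x)=K\}$. Put
$$\cV(f)=\{K:G_K\neq\emptyset\},\qquad \Mgen(f)=\{\mu:\{\mu\}\in\cV(f)\},\qquad \Mdis(f)=\bigcup_{K\in\cV(f)}K.$$
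Following \cite{PS}, we call the elements of $\Mgen(f)$ \emph{generated measures} and the elements of $\Mdis(f)$ \emph{distribution measures}.

Sigmund \cite{Sig} proved that under the specification property every continuum of invariant measures belongs to $\cV(f)$. For weaker gluing properties see \cite{PfS,GK,KLO}. At the other extreme, a subshift of linear complexity has only finitely many non-atomic generated measures \cite{CK}, although even an interval exchange can have a non-ergodic one \cite{CM}. The descriptive complexity of the set of generic points of a given measure was determined, under specification-like assumptions, in \cite{AJKM,DJKM}.

Recently, Pacifico and Sanhueza \cite{PS} studied the complexity of $\Mgen(f)$ and $\Mdis(f)$ themselves. Both sets are analytic in the sense of Suslin, and they showed that the first need not be Borel. Let $\sigma$ be the shift on $\{0,1\}^{\N}$ and let
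$$\mu_s=s\delta_{0^\infty}+(1-s)\delta_{1^\infty},\qquad s\in[0,1].$$

\begin{Thm}[{\cite[Theorem E]{PS}}]\label{thm-PS}
For every analytic set $A\subseteq[\frac14,\frac12]$ there is a subshift whose invariant measures are the $\mu_s$, $s\in[0,1]$, and whose generated measures are the $\mu_s$ with $s\in A\cup\{0,1\}$.
\end{Thm}

Theorem \ref{thm-PS} only concerns the orbits whose empirical measures converge. A single oscillating orbit contributes a whole interval to $\Mdis(f)$, and this interval may cover the set $A$. The corresponding problem for distribution measures was left open.

\begin{Ques}[{\cite[Question 1]{PS}}]\label{ques-PS}
Is $\Mdis(f)$ a Borel set for every dynamical system $(X,f)$?
\end{Ques}

We answer this question in the negative. Our first result describes all the possibilities in the setting of Theorem \ref{thm-PS}.

\begin{maintheorem}\label{thm-A}
For sets $A\subseteq B\subseteq[0,1]$ the following are equivalent.
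\begin{description}
\item[(a)] $A$ is analytic and contains $0$ and $1$, and every point of $B\setminus A$ lies in a non-degenerate interval contained in $B$.
\item[(b)] There is a subshift $X\subseteq\{0,1\}^{\N}$ with $\cM_\sigma(X)=\{\mu_s:s\in[0,1]\}$,
$$\Mgen(\sigma|_X)=\{\mu_s:s\in A\}\quad\text{and}\quad\Mdis(\sigma|_X)=\{\mu_s:s\in B\}.$$
\end{description}
If (a) holds and $A=B$, then $X$ can be chosen so that every point is generic. In particular, the set of distribution measures can be non-Borel, or Borel of arbitrarily large rank.
\end{maintheorem}

Theorem \ref{thm-A} follows from a result in which the base system is arbitrary and the whole family $\cV(f)$ is prescribed. Families of continua are regarded as subsets of the hyperspace with the Hausdorff metric.

\begin{maintheorem}\label{thm-B}
Let $(Y,g)$ be a dynamical system and let $\cA$ be a family of continua in $\cM_g(Y)$. The following are equivalent.
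\begin{description}
\item[(a)] $\cA$ is analytic and contains $\cV(g)$.
\item[(b)] $(Y,g)$ is a subsystem of a dynamical system $(X,f)$ with $\cM_f(X)=\cM_g(Y)$ and $\cV(f)=\cA$.
\end{description}
If $Y$ is a one-sided subshift, then $X$ can be taken to be a subshift over the same alphabet.
\end{maintheorem}

Smooth counterexamples cannot be obtained by embedding these subshifts in a horseshoe, since the other orbits of the horseshoe generate every invariant measure carried by it. Nevertheless, even real-analytic regularity does not give a positive answer to Question \ref{ques-PS}. Write $\T=\R/\mathbb Z$.

\begin{maintheorem}\label{thm-C}
\leavevmode
\begin{description}
\item[(a)] Every compact smooth manifold of dimension at least $2$ has $C^\infty$ diffeomorphisms $f$, arbitrarily $C^\infty$-close to the identity, for which neither $\Mgen(f)$ nor $\Mdis(f)$ is Borel.
\item[(b)] There is a real-analytic diffeomorphism $f$ of $\T^2\times\RP^5$ for which $\Mdis(f)$ is not Borel.
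\end{description}
\end{maintheorem}

\begin{Rem}
We use several known ideas. Following a continuum of measures by concatenating orbit segments goes back to Sigmund \cite{Sig}; see also \cite{PfS}. Coding an analytic set into concatenated segments is the approach of \cite[Section 8]{PS}. It is classical that non-empty analytic sets are images of the Cantor set under maps of Baire class one. This fact lets us control \emph{every} orbit of a compact family, which is what Question \ref{ques-PS} requires. Theorem \ref{thm-C}(a) shapes time averages by slowing a flow near fixed points, as in Bowen's example \cite{Tak}. Theorem \ref{thm-C}(b) uses a series of coboundaries over a Liouville rotation, in the manner of \cite{Fur,AK}.
\end{Rem}

\textbf{Organization of this paper.} Section \ref{sec-pre} contains notation and three lemmas. In Section \ref{sec-frame} we parametrize an analytic family of continua by slowly moving sequences of measures. Section \ref{sec-sat} proves Theorems \ref{thm-A} and \ref{thm-B}, and Section \ref{sec-smooth} proves Theorem \ref{thm-C}. Section \ref{sec-other} treats mixing subshifts and systems all of whose points are almost periodic. We close with comments and questions in Section \ref{sec-comments}.

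\section{Preliminaries}\label{sec-pre}

\subsection{Measures and averages}
Let $\N=\{0,1,2,\dots\}$. For a compact metric space $Z$, fix a dense sequence $(\varphi_j)_{j\geq1}$ in the unit ball of $C(Z)$ and metrize the weak$^*$ topology by
$$d(\mu,\nu)=\sum_{j\geq1}2^{-j}\Big|\int\varphi_j\,d\mu-\int\varphi_j\,d\nu\Big|.$$
Then $d\leq2$, and for convex combinations
\begin{equation}\label{eq-convex}
d\Big(\sum_it_i\nu_i,\mu\Big)\leq\sum_it_i\,d(\nu_i,\mu).
\end{equation}
The set of accumulation points of a sequence $(\gamma_k)$ is denoted by $\Acc(\gamma_k)$. We often use that $V_f(f(x))=V_f(x)$.

\begin{Lem}\label{lem-average}
Let $\gamma_k\in\cM(Z)$ satisfy $d(\gamma_k,\gamma_{k+1})\to0$, and let $m_0<m_1<\cdots$ be integers. For $m>m_0$ let $\nu_m\in\cM(Z)$ and $c_m>0$, and put
$$S_m=\sum_{m_0<i\leq m}c_i,\qquad\bar\nu_m=\frac1{S_m}\sum_{m_0<i\leq m}c_i\nu_i.$$
Suppose that
$$\eta_k:=\max_{m_{k-1}<m\leq m_k}d(\nu_m,\gamma_k)\to0\quad\text{and}\quad\frac{S_{m_{k-1}}}{S_{m_k}}\to0.$$
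Then $\Acc(\bar\nu_m)=\Acc(\gamma_k)$.
\end{Lem}
\begin{proof}
Let $k\geq3$ and $m_{k-1}<m\leq m_k$. Separating the indices $i\leq m_{k-2}$ from the others in \eqref{eq-convex}, we get
$$d(\bar\nu_m,\gamma_k)\leq2\frac{S_{m_{k-2}}}{S_{m_{k-1}}}+\eta_{k-1}+d(\gamma_{k-1},\gamma_k)+\eta_k.$$
The right-hand side tends to $0$.
\end{proof}

\subsection{Analytic sets}
We use the following standard facts; see \cite[Sections 3, 12, 14 and 22]{Kec}. A non-empty subset of a Polish space is analytic if it is a continuous image of $\N^{\N}$. The space $\N^{\N}$ is homeomorphic to the irrationals, and also to
$$\Omega=\{\theta\in\{0,1\}^{\N}:\theta\text{ has infinitely many }1\text{'s}\}.$$
Analytic sets are preserved by countable unions and by Borel images and preimages. Every non-degenerate interval contains non-Borel analytic sets and Borel sets of arbitrarily large countable rank.

For a compact metric space $P$, let $\cC(P)$ be the compact space of continua in $P$, with the Hausdorff metric $d_H$. Its Borel $\sigma$-algebra is generated by the sets $\{K:K\cap O\neq\emptyset\}$ with $O$ open.

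\begin{Lem}\label{lem-analytic}
For every dynamical system $(X,f)$, the sets $\cV(f)$ and $\Mgen(f)$ are analytic.
\end{Lem}
\begin{proof}
Let $O\subsetneq\cM(X)$ be open. Then $V_f(x)$ meets $O$ if and only if there is $j\geq1$ such that $\dist(\cE_n(x),\cM(X)\setminus O)>1/j$ for infinitely many $n$. So $x\mapsto V_f(x)$ is a Borel map, and its image $\cV(f)$ is analytic. The set $\Mgen(f)$ is the preimage of $\cV(f)$ under $\mu\mapsto\{\mu\}$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm-C}(b).

\begin{Lem}\label{lem-discs}
Let $G\subseteq\CC$ be a non-empty $G_\delta$ set. There are $\zeta_k\in\CC$ and $r_k>0$, $k\geq1$, such that:
\begin{description}
\item[(a)] if $\zeta\in G$, then $\liminf_{k\to\infty}|\zeta-\zeta_k|/r_k=0$;
\item[(b)] if $\zeta\notin G$, then $|\zeta-\zeta_k|\geq r_k$ for all large $k$.
\end{description}
\end{Lem}
\begin{proof}
Write $G=\bigcap_{m\geq1}U_m$ with $U_m$ open and decreasing. Fix $m$, and let $\delta(\zeta)=\min\{1,\dist(\zeta,\CC\setminus U_m)\}$. The compact sets
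$$C_j=\{\zeta\in U_m:j\leq|\zeta|+1/\delta(\zeta)\leq j+1\},\qquad j\in\N,$$
cover $U_m$. Cover each $C_j$ by finitely many open discs $D(c,\delta(c)/(2m))$ with $c\in C_j$, and let $\mathcal D_m$ be the family of all the enlarged discs $D(c,\delta(c)/2)$. These lie in $U_m$. If $\zeta\in D(c,\delta(c)/2)$, then $|c|\leq|\zeta|+1$ and $\delta(c)\geq\frac23\delta(\zeta)$, which bounds $j$. Hence each point lies in finitely many discs of $\mathcal D_m$.

Enumerate the disjoint union of the families $\mathcal D_m$ as $D(\zeta_k,r_k)$. If $\zeta\in G$, then every $\mathcal D_m$ has a disc with $|\zeta-\zeta_k|<r_k/m$, which gives (a). If $\zeta\notin G$, then $\zeta$ belongs to finitely many $U_m$, hence to finitely many discs. This gives (b).
\end{proof}

\section{An abstract framework for analytic families of continua}\label{sec-frame}

In the following proposition the parameter space is compact, and yet no parameter produces a continuum outside $\cA$.

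\begin{Prop}\label{prop-param}
Let $P\subseteq\cM(Z)$ be compact and convex, and let $\cA\subseteq\cC(P)$ be non-empty and analytic. Let $\Theta$ be $\{0,1\}^{\N}$ or $\T$. Then there are continuous maps $\gamma_k:\Theta\to P$, $k\geq1$, such that
\begin{description}
\item[(a)] $\sup_{\theta\in\Theta}d(\gamma_k(\theta),\gamma_{k+1}(\theta))\to0$;
\item[(b)] $\{\Acc(\gamma_k(\theta)):\theta\in\Theta\}=\cA$.
\end{description}
If $\Theta=\{0,1\}^{\N}$, the maps $\gamma_k$ can be taken locally constant.
\end{Prop}
\begin{proof}
\textbf{Step 1: continua indexed by finite words.}
Fix a continuous surjection $\pi:\Omega\to\cA$. For a finite binary word $t$, let $t'$ be obtained from $t$ by deleting its terminal zeros, and put $K_t=\pi(t'1^\infty)\in\cA$. Let $\theta|n$ be the prefix of length $n$ of $\theta\in\{0,1\}^{\N}$. If $\theta\in\Omega$, then $(\theta|n)'1^\infty\to\theta$, so $K_{\theta|n}\to\pi(\theta)$. If $\theta\notin\Omega$, then $K_{\theta|n}$ is eventually constant. Thus
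$$K(\theta)=\lim_{n\to\infty}K_{\theta|n}$$
exists for every $\theta\in\{0,1\}^{\N}$, and the set of these limits is exactly $\cA$.

\textbf{Step 2: paths indexed by the Cantor set.}
Let $t^-$ denote $t$ without its last letter. Choose $p_\emptyset\in K_\emptyset$, and inductively let $p_t$ be a point of $K_t$ nearest to $p_{t^-}$. Suppose that $t$ has length $n\geq1$. Since $K_t$ is a continuum, it contains a finite $1/n$-dense sequence which begins and ends at $p_t$ and whose consecutive terms are at distance less than $1/n$. Put $p_{t^-}$ in front of this sequence and join consecutive terms by line segments. We obtain a path $\Gamma_t:[n-1,n]\to P$ from $p_{t^-}$ to $p_t$ with
\begin{equation}\label{eq-path}
d_H\big(\Gamma_t([n-1,n]),K_t\big)\leq\frac1n+d_H(K_{t^-},K_t).
\end{equation}
Define $\Gamma(\theta,\tau)=\Gamma_{\theta|n}(\tau)$ for $\tau\in[n-1,n]$. This map is continuous on $\{0,1\}^{\N}\times[0,\infty)$, and for $\tau\leq n$ it depends on $\theta$ only through $\theta|n$. By \eqref{eq-path} and Step 1, the sets $\Gamma(\theta,[n-1,n])$ converge to $K(\theta)$. So $K(\theta)$ is the set of accumulation points of $\Gamma(\theta,\tau)$ as $\tau\to\infty$.

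\textbf{Step 3: extension to the circle.}
If $\Theta=\T$, identify $\{0,1\}^{\N}$ with a Cantor subset of $\T$. Let $\theta$ lie in a complementary arc $(\theta^-,\theta^+)$, at relative position $v\in(0,1)$, and put
$$\Gamma(\theta,\tau)=(1-v^{1+\tau})\,\Gamma(\theta^-,\tau)+v^{1+\tau}\,\Gamma(\theta^+,\tau).$$
This formula is continuous on the closed arc. For each $n$, all but finitely many arcs satisfy $\theta^-|n=\theta^+|n$, and on these arcs $\Gamma(\theta,\tau)=\Gamma(\theta^-,\tau)$ for $\tau\leq n$. Hence $\Gamma$ is continuous on $\T\times[0,\infty)$. Since $v^{1+\tau}\to0$, the path $\Gamma(\theta,\cdot)$ accumulates exactly on $K(\theta^-)\in\cA$.

\textbf{Step 4: discretization.}
The map $\Gamma$ is uniformly continuous on each $\Theta\times[n-1,n]$. So there is a sequence $\tau_k\uparrow\infty$ with $\sup_\theta\operatorname{diam}\Gamma(\theta,[\tau_k,\tau_{k+1}])\to0$. The maps $\gamma_k=\Gamma(\cdot,\tau_k)$ have the required properties.
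\end{proof}

\section{Saturated sets: proofs of Theorems \ref{thm-A} and \ref{thm-B}}\label{sec-sat}

Let $Q$ be a compact metric space, viewed as an alphabet, and let $Y\subseteq Q^{\N}$ be a non-empty closed set with $\sigma(Y)\subseteq Y$. Every system $(Y,g)$ has this form: take $Q=Y$ and identify $y$ with $(y,g(y),g^2(y),\dots)$. If $Y$ is a subshift, we keep its finite alphabet instead. A \emph{$Y$-word} is a finite prefix of a point of $Y$. Suffixes of $Y$-words are $Y$-words, and a sequence all of whose prefixes are $Y$-words belongs to $Y$.

\subsection{A lemma on words}

\begin{Lem}\label{lem-words}
Let $\mu\in\cM_\sigma(Y)$ and $k\geq1$. There is a word $u$ such that
\begin{description}
\item[(a)] $u$ is a concatenation of $Y$-words of length at least $k$;
\item[(b)] $d(\cE_{|u|}(z),\mu)<1/k$ for every $z\in Q^{\N}$ that begins with $u$.
\end{description}
Every power $u^j=u\cdots u$ has the same properties.
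\end{Lem}
\begin{proof}
By the Krein--Milman theorem there are ergodic measures $\nu_1,\dots,\nu_r$ on $Y$, not necessarily distinct, with $d(\frac1r\sum_i\nu_i,\mu)<1/(2k)$. Let $y_i\in Y$ be generic for $\nu_i$. By uniform continuity of the functions $\varphi_j$,
$$\sup\{d(\cE_L(z),\cE_L(y)):z\text{ and }y\text{ have the same first }L\text{ letters}\}\to0\quad\text{as }L\to\infty.$$
So for large $L$ we can take for $u$ the concatenation of the prefixes of length $L$ of $y_1,\dots,y_r$. The last assertion follows from \eqref{eq-convex}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-B}}
Lemma \ref{lem-analytic} shows that (b) implies (a). Assume (a). Apply Proposition \ref{prop-param} with $P=\cM_\sigma(Y)$ and $\Theta=\{0,1\}^{\N}$.

\textbf{Step 1: a compact family of points.}
The map $\gamma_k$ takes finitely many values. For each value choose a word as in Lemma \ref{lem-words}, together with its decomposition into $Y$-words. After passing to powers, these words have a common length $\ell_k$. Let $u_k(\theta)$ be the word chosen for $\gamma_k(\theta)$. Put $T_0=0$ and choose $n_k\geq1$ inductively so that
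\begin{equation}\label{eq-T}
T_k:=T_{k-1}+n_k\ell_k\geq k(T_{k-1}+\ell_{k+1}).
\end{equation}
Define
$$x_\theta=u_1(\theta)^{n_1}u_2(\theta)^{n_2}u_3(\theta)^{n_3}\cdots.$$
The map $\theta\mapsto x_\theta$ is continuous, and the times $T_k$ do not depend on $\theta$.

Fix $\theta$. Let $c_m$ be the length of the $m$-th block of $x_\theta$, where the blocks are the copies of the words $u_k(\theta)$. Let $\nu_m$ be the empirical measure of the orbit of $x_\theta$ along this block. Put $m_0=0$ and $m_k=n_1+\dots+n_k$. In the notation of Lemma \ref{lem-average}, we have $\eta_k<1/k$, $S_{m_k}=T_k$ and $\bar\nu_m=\cE_{S_m}(x_\theta)$. By \eqref{eq-T}, $T_{k-1}/T_k\to0$, so the lemma applies. Also $c_{m+1}/S_m\to0$ by \eqref{eq-T}, so the times between $S_m$ and $S_{m+1}$ give no further accumulation points. Therefore
\begin{equation}\label{eq-Vx}
V_\sigma(x_\theta)=\Acc(\gamma_k(\theta)),\qquad\text{and hence}\qquad\{V_\sigma(x_\theta):\theta\in\Theta\}=\cA.
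\end{equation}

\textbf{Step 2: the closure.}
Let
$$X=Y\cup\overline{\{\sigma^n(x_\theta):n\in\N,\ \theta\in\Theta\}},\qquad f=\sigma|_X.$$
We claim that every $z\in X$ either equals some $\sigma^n(x_\theta)$ or has an iterate in $Y$. Let $z=\lim_i\sigma^{j_i}(x_{\theta_i})$. If $(j_i)$ has a bounded subsequence, then $z=\sigma^n(x_\theta)$ for some $n$ and $\theta$, since $\Theta$ is compact and $\theta\mapsto x_\theta$ is continuous.

Now suppose $j_i\to\infty$. Each $x_{\theta_i}$ is a concatenation of $Y$-words, and those beginning at or after $T_{k-1}$ have length at least $k$. Let $h_i\geq0$ be the least integer such that one of these $Y$-words begins at $j_i+h_i$. Passing to a subsequence, either $h_i\to\infty$ or $h_i=h$ is constant. In the first case $\sigma^{j_i}(x_{\theta_i})$ begins with a $Y$-word of length $h_i$. Its distance to $Y$ thus tends to $0$, and $z\in Y$. In the second case $\sigma^{j_i+h}(x_{\theta_i})$ begins with a $Y$-word whose length tends to infinity, and so $\sigma^h(z)\in Y$. This proves the claim.

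By the claim and \eqref{eq-Vx}, $\cV(f)=\cA\cup\cV(g)=\cA$. Every ergodic measure of $f$ has a generic point, so it belongs to an element of $\cA$, and thus to $\cM_g(Y)$. Hence $\cM_f(X)=\cM_g(Y)$. If $Q$ is finite, then $X$ is a subshift over $Q$. \qed

\subsection{Proof of Theorem \ref{thm-A}}
We identify $\mu_s$ with $s$. Assume (b). The set $A$ is analytic by Lemma \ref{lem-analytic}, and it contains the ergodic measures $0$ and $1$. If $s\in B\setminus A$, then $s$ lies in some $V_\sigma(x)$ which is not a singleton. This is a non-degenerate interval contained in $B$.

Assume (a). The set $B$ has at most countably many non-degenerate connected components. Their union is the union of an at most countable family $\mathcal I$ of non-degenerate compact intervals. The family
$$\cA=\{\{s\}:s\in A\}\cup\mathcal I$$
is analytic, its union is $B$, and its singletons are those of $A$. Theorem \ref{thm-B}, applied to $Y=\{0^\infty,1^\infty\}$, gives (b). If $A=B$, we omit $\mathcal I$, and then every $V_\sigma(x)$ is a singleton. \qed

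\section{Smooth and real-analytic diffeomorphisms: proof of Theorem \ref{thm-C}}\label{sec-smooth}

\subsection{Flows on the annulus}
We first prove a smooth counterpart of Theorem \ref{thm-B}. Let $S=\T\times\{0\}\subseteq\T\times\R$.

\begin{maintheorem}\label{thm-D}
Let $\cA\subseteq\cC(\cM(S))$ be non-empty and analytic. There is a $C^\infty$ vector field $\xi$ on $\T\times\R$, vanishing outside $\T\times(0,1)$, such that for every $t>0$ its time-$t$ map $f$ satisfies
$$\{V_f(x):x\in\T\times(0,1)\}=\cA.$$
\end{maintheorem}
\begin{proof}
Identify $S$ with $\T$, and apply Proposition \ref{prop-param} with $P=\cM(S)$ and $\Theta=\T$.

\textbf{Step 1: the vector field.}
Let $p_k$ be a Poisson kernel on $\T$ and put
$$\rho_k(\theta,\phi)=\int_\T\int_\T p_k(\theta-\theta')\,p_k(\phi-\phi')\,d\gamma_k(\theta')(\phi')\,d\theta'.$$
This function is smooth and positive, and $\int\rho_k(\theta,\phi)\,d\phi=1$. Since $\gamma_k$ is continuous, we can take $p_k$ so concentrated that
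\begin{equation}\label{eq-rho}
d\big(\rho_k(\theta,\phi)\,d\phi,\ \gamma_k(\theta)\big)<1/k\quad\text{for all }\theta\in\T.
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Given integers $2=m_0<m_1<\cdots$, define for $u\in[m_{k-1},m_k]$
\begin{gather*}
W(\theta,u)=(1-\chi_k(u))\,\rho_k(\theta,\theta+u)+\chi_k(u)\,\rho_{k+1}(\theta,\theta+u),\\
\text{where}\quad\chi_k(u)=\chi\Big(\frac{u-m_{k-1}}{m_k-m_{k-1}}\Big).
\end{gather*}
For $u\leq2$ put $W(\theta,u)=\rho_1(\theta,\theta+u)$. Then $W$ is smooth and positive. On $\T\times[m_{k-1},m_k]$, the partial derivatives of $1/W$ of order at most $k$ are bounded by a constant $B_k$. Since $m_k-m_{k-1}\geq1$, this constant can be chosen to depend only on $k$, $\rho_k$, $\rho_{k+1}$ and $\chi$. We may therefore fix the integers so that
$$m_k\geq\max\{B_{k+1},4m_{k-1}\}.$$
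Then $1/W$ and each of its partial derivatives are $O(u)$ as $u\to\infty$.

On $\T\times(0,1)$, with coordinates $(\phi,r)$, put $u=1/r$, $\theta=\phi-u$ and
$$\xi=\frac{\chi(u-1)\,e^{-\sqrt u}}{W(\theta,u)}\,\big(\partial_\phi-r^2\partial_r\big).$$
Put $\xi=0$ elsewhere. This field is clearly smooth along $r=1$. In the coordinates $(\theta,u)$ we have $\partial_\phi=\partial_\theta$ and $\partial_r=u^2(\partial_\theta-\partial_u)$. So every partial derivative of $e^{-\sqrt u}/W$ with respect to $(\phi,r)$ is $O(u^Ce^{-\sqrt u})$ for some $C$, and tends to $0$ uniformly as $r\to0^+$. Hence $\xi$ is also smooth along $S$.

\textbf{Step 2: time averages.}
Along an orbit in $\T\times(0,1)$, the coordinate $\theta$ is constant and $u$ increases to infinity. For $u\geq2$ the time element is $e^{\sqrt u}W(\theta,u)\,du$. Fix $\theta$. For $m>2$, let $c_m$ be the time spent by the orbit in the turn $u\in[m-1,m]$, and let $\nu_m$ be the normalized occupation measure of this turn.

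Let $m_{k-1}<m\leq m_k$, with $k\to\infty$. On the $m$-th turn, $e^{\sqrt u}=(1+o(1))e^{\sqrt m}$ and $\chi_k(u)=\chi_k(m)+o(1)$. The orbit is within distance $1/(m-1)$ of the point $(\theta+u,0)$, which goes once around $S$. The densities $\rho_k(\theta,\cdot)$ and $\rho_{k+1}(\theta,\cdot)$ have integral $1$. It follows that
$$c_m=(1+o(1))e^{\sqrt m},$$
and that $\nu_m$ is within $o(1)$ of a convex combination of $\rho_k(\theta,\phi)\,d\phi$ and $\rho_{k+1}(\theta,\phi)\,d\phi$. By \eqref{eq-rho} and Proposition \ref{prop-param}(a), $d(\nu_m,\gamma_k(\theta))=o(1)$.

The sums $S_m$ of the $c_m$ are asymptotic to $2\sqrt m\,e^{\sqrt m}$. Thus $S_{m_{k-1}}/S_{m_k}\to0$ and $c_{m+1}/S_m\to0$. By Lemma \ref{lem-average}, the continuous time averages of the orbit accumulate exactly on $\Acc(\gamma_k(\theta))$. Finally, $\xi$ tends to $0$ along the orbit, so its pieces of duration $t$ have diameters tending to $0$. The empirical measures of the time-$t$ map therefore have the same accumulation points. Proposition \ref{prop-param}(b) completes the proof.
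\end{proof}

\subsection{Real-analytic skew products}
The preceding construction relies on flat functions, so the real-analytic case needs a different one. We use a projective action which preserves a parameter $\theta$ outside an invariant subspace. The relevant empirical measures concentrate on that subspace, where $\theta$ can no longer be read. This loss of information projects a $G_\delta$ set onto an arbitrary analytic set.

Write $e(t)=e^{2\pi it}$. Identify $\R^6$ with $\R^2\times\CC^2$, and denote points of $\RP^5$ by $[z,w]$, where $z=(z_1,z_2)\in\R^2$ and $w=(w_1,w_2)\in\CC^2$. The set
$$L=\{[z,w]:z=0,\ w_1=0\}$$
is the circle of real lines in the $w_2$-plane. Let $m_L$ be its rotation-invariant probability measure, and put
$$\lambda_s=\delta_s\times\mathrm{Leb}\times m_L\in\cM(\T\times\T\times\RP^5),\qquad s\in\T.$$

\begin{maintheorem}\label{thm-E}
For every non-empty analytic set $A\subseteq[-1,1]$ there is a real-analytic diffeomorphism $f$ of $\T^2\times\RP^5$ which preserves every $\lambda_s$ and satisfies
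$$\lambda_s\in\Mdis(f)\iff\cos2\pi s\in A.$$
\end{maintheorem}
\begin{proof}
The set $A$ is the image of a continuous map defined on the irrationals. The graph of this map is a $G_\delta$ set $G\subseteq\R^2=\CC$ with $\{\operatorname{Im}\zeta:\zeta\in G\}=A$. Let $\zeta_k$ and $r_k$ be given by Lemma \ref{lem-discs}.

\textbf{Step 1: the diffeomorphism.}
For $k\geq1$ put
$$R_k=1+\frac{k+|\zeta_k|}{r_k},\qquad b_k=k\Big(1+\sum_{j<k}b_jR_j\Big).$$
Let $q_1=2$, and let $q_{k+1}$ be a multiple of $q_k$ with $q_{k+1}\geq2q_kb_kR_ke^{kq_k}$. Put
$$\alpha=\sum_{j\geq1}\frac1{q_j},\qquad\varepsilon_k=q_k\sum_{j>k}\frac1{q_j}.$$
Then $q_k\alpha\equiv\varepsilon_k\pmod1$ and $q_k/q_{k+1}\leq\varepsilon_k\leq2q_k/q_{k+1}$. Hence
\begin{equation}\label{eq-eps}
1/\varepsilon_k\leq q_{k+1}\quad\text{and}\quad b_kR_k\varepsilon_k\leq e^{-kq_k}.
\end{equation}
In particular the positive numbers $\varepsilon_k$ decrease to $0$, and $\alpha$ is irrational. For $(s,x)\in\T^2$ define a real-linear map $B(s,x):\R^2\to\CC^2$ by
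$$B(s,x)z=\sum_{k\geq1}b_k\,(e(\varepsilon_k)-1)\,e(q_kx)\Big(\frac{z_2+(i\cos2\pi s-\zeta_k)z_1}{r_k},\ z_1\Big).$$
The matrix entries of the $k$-th term are real trigonometric polynomials with frequencies $0,\pm1$ in $s$ and $\pm q_k$ in $x$. By \eqref{eq-eps} their coefficients are $O(e^{-kq_k})$. So the entries of $B$ extend to entire functions on $\CC^2$. Define
$$f(s,x,[z,w])=\big(s,\ x+\alpha,\ [z,\,w+B(s,x)z]\big).$$
This map is real-analytic, and so is its inverse $(s,x,[z,w])\mapsto(s,x-\alpha,[z,w-B(s,x-\alpha)z])$. On $\{z=0\}$ it only rotates $x$, so it preserves each $\lambda_s$.

\textbf{Step 2: the orbits.}
The first coordinate is invariant, so $\lambda_s$ can only belong to $V_f(y)$ for points $y=(s,x,[z,w])$. If $z=0$, the projective coordinate is constant along the orbit, and $\lambda_s\notin V_f(y)$. If $z_1=0$ and $z_2\neq0$, then $z$ and $w_2$ are constant. The orbit then stays in a closed set $\{|w_2|\leq C|z|\}$ which does not meet $L$, and again $\lambda_s\notin V_f(y)$.

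It remains to consider $z=(1,\theta)$ with $\theta\in\R$. Put
$$\zeta=\theta+i\cos2\pi s,\qquad a_k=b_k\,\frac{\zeta-\zeta_k}{r_k}.$$
Then $f^n(y)=(s,x+n\alpha,[z,w(n)])$, where $w(0)=w$. Summing geometric series gives, for $n,h\in\N$,
\begin{equation}\label{eq-increment}
w(n+h)-w(n)=\sum_{j\geq1}(a_j,b_j)\,e(q_jx+n\varepsilon_j)\,\big(e(h\varepsilon_j)-1\big).
\end{equation}
We have $|a_j|\leq b_jR_j$ for $j\geq|\zeta|$. The definition of $b_k$ therefore gives
\begin{equation}\label{eq-head}
\sum_{j<k}(|a_j|+b_j)=o(b_k).
\end{equation}
By \eqref{eq-eps}, for large $k$ and $0\leq h\leq1/\varepsilon_k$,
\begin{equation}\label{eq-tail}
\sum_{j>k}(|a_j|+b_j)\,|e(h\varepsilon_j)-1|\leq4\pi\sum_{j>k}q_je^{-jq_j}=o(1).
\end{equation}
We will show that $\lambda_s\in V_f(y)$ if and only if $\zeta\in G$. Since $\theta$ is arbitrary, this proves the theorem.

\textbf{Step 3: the case $\zeta\in G$.}
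Let $k\to\infty$ along a subsequence on which $a_k/b_k\to0$, and put $N_k=\lfloor1/\varepsilon_k\rfloor$. By \eqref{eq-increment}--\eqref{eq-tail}, uniformly for $0\leq h<N_k$,
$$b_k^{-1}\big(z,w_1(h),w_2(h)\big)=\big(0,0,e(h\varepsilon_k)-1\big)+o(1).$$
The numbers $h\varepsilon_k$, $0\leq h<N_k$, become uniformly distributed in $[0,1]$. The vector $e(t)-1=2i\sin(\pi t)e^{\pi it}$ is non-zero for $0<t<1$, and the real line it spans goes once around $L$ at constant speed. Hence the projections of $\cE_{N_k}(y)$ to $\RP^5$ converge to $m_L$.

Let $\mu\in V_f(y)$ be an accumulation point of these measures $\cE_{N_k}(y)$. It is carried by $\{s\}\times\T\times L$ and projects to $m_L$. It is invariant under $x\mapsto x+\alpha$, and therefore under all rotations of the coordinate $x$. Thus $\mu=\lambda_s$.

\textbf{Step 4: the case $\zeta\notin G$.}
Now $|a_k|\geq b_k$ for all large $k$, and \eqref{eq-head} gives $\sum_{j<k}|a_j|=(1+o(1))|a_{k-1}|$. Let $N$ be large, choose $k$ with $1/\varepsilon_{k-1}<N\leq1/\varepsilon_k$, and put
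$$M=|a_{k-1}|+N\varepsilon_k|a_k|.$$
By \eqref{eq-increment}--\eqref{eq-tail},
\begin{equation}\label{eq-w2}
|w_2(n)|\leq3b_{k-1}+2\pi N\varepsilon_kb_k\leq7M\quad\text{for }0\leq n<N.
\end{equation}
Next we bound two increments of $w_1$ from below. For $h_1=\lfloor1/(2\varepsilon_{k-1})\rfloor$ we have $|e(h_1\varepsilon_{k-1})-1|=2-o(1)$. Using \eqref{eq-head} and \eqref{eq-tail} with $k-1$ in place of $k$, we get
$$|w_1(n+h_1)-w_1(n)|\geq|a_{k-1}|\quad\text{for all }n.$$
For $h_2=\lfloor N/2\rfloor$ we have $h_2\varepsilon_k\leq\frac12$, so $|e(h_2\varepsilon_k)-1|\geq4h_2\varepsilon_k\geq N\varepsilon_k$. Hence
$$|w_1(n+h_2)-w_1(n)|\geq N\varepsilon_k|a_k|-3|a_{k-1}|=M-4|a_{k-1}|\quad\text{for all }n.$$
Take $h=h_1$ if $|a_{k-1}|\geq M/5$, and $h=h_2$ otherwise. Then $1\leq h\leq N/2$, and $|w_1(n+h)-w_1(n)|\geq M/5$ for all $n$. So each pair $\{n,n+h\}$ with $0\leq n<N-h$ contains a time at which $|w_1|\geq M/10$. Each time belongs to at most two such pairs, so there are at least $N/4$ such times in $[0,N)$. By \eqref{eq-w2}, at these times the orbit lies in the closed set
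$$F=\T^2\times\{[z,w]:|w_2|\leq70|w_1|\}.$$
This holds for every large $N$, so $\mu(F)\geq\frac14$ for every $\mu\in V_f(y)$. Since $F$ is disjoint from $\T^2\times L$, we have $\lambda_s(F)=0$, and thus $\lambda_s\notin V_f(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-C}}
(a) Take distinct points $p,q\in S$ and a non-Borel analytic set $A\subseteq(0,1)$. Put $\omega_s=s\delta_p+(1-s)\delta_q$, and let $\xi$ be given by Theorem \ref{thm-D} for $\cA=\{\{\omega_s\}:s\in A\}$. Let the manifold have dimension $n\geq2$, and let $D$ be the open unit ball in $\R^{n-2}$ (a point if $n=2$). Embed $\T\times(-1,2)\times D$ as an open subset of a chart. On it consider the field $\beta(y)\xi(\phi,r)$, where $\beta$ is smooth, has compact support in $D$ and satisfies $\beta(0)=1$. Extend this field by zero, and let $f$ be its time-$t$ map for small $t>0$.

Regard $\omega_s$ as a measure on the slice $y=0$. The slices are invariant, and all points outside $\T\times(0,1)\times D$ are fixed. So for $0<s<1$, the measure $\omega_s$ can belong to $V_f(x)$ only if $x\in\T\times(0,1)\times\{0\}$. By Theorem \ref{thm-D},
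$$\{s\in(0,1):\omega_s\in\Mgen(f)\}=\{s\in(0,1):\omega_s\in\Mdis(f)\}=A.$$
As $s\mapsto\omega_s$ is continuous, neither set of measures is Borel.

(b) Apply Theorem \ref{thm-E} to a non-Borel analytic set $A\subseteq[-1,1]$. Then $A$ is the preimage of $\Mdis(f)$ under the continuous map $c\mapsto\lambda_{(\arccos c)/(2\pi)}$. \qed

\section{Other dynamical systems}\label{sec-other}

\subsection{Mixing subshifts}
Topological mixing does not make $\Mdis(f)$ Borel, even when the system is approximated from inside by subshifts of finite type.

\begin{Prop}\label{prop-mixing}
There is a mixing subshift $Z$, equal to the closure of an increasing union of mixing subshifts of finite type, for which neither $\Mgen(\sigma|_Z)$ nor $\Mdis(\sigma|_Z)$ is Borel.
\end{Prop}
\begin{proof}
Let $X$ be given by Theorem \ref{thm-A} with $A=B$ non-Borel. Define $Z\subseteq\{0,1,2\}^{\N}$ by forbidding
\begin{itemize}
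\item the binary words that do not occur in $X$;
\item the words $a2^mv$, where $a\in\{0,1\}$, $m\geq1$ and $v$ is a binary word of length $m+1$.
\end{itemize}
Let $Z_n\subseteq Z$ be obtained by also forbidding all binary words of length $n+1$. Only finitely many of the other forbidden words are then needed, so $Z_n$ is of finite type. If $u$ and $v$ occur in $Z_n$, then $u2^mv2^\infty\in Z_n$ for all $m\geq|v|$. So $Z_n$ is mixing, and the same argument applies to $Z$. The union of the $Z_n$ is dense, because $u2^\infty\in Z_{|u|}$ for every word $u$ of $Z$.

If $z\in Z$ contains finitely many $2$'s, it has an iterate in $X$. Otherwise its maximal binary blocks are finite, and each of them after the first is preceded by a run of $2$'s at least as long. Then every measure in $V_\sigma(z)$ gives mass at least $\frac12$ to the cylinder $[2]$. Hence
$$\Mdis(\sigma|_Z)\cap\cM_\sigma(X)=\Mdis(\sigma|_X),$$
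and likewise for $\Mgen$. Since $\cM_\sigma(X)$ is closed, the proposition follows.
\end{proof}

\subsection{Systems in which every point is almost periodic}
Let $S_\mu$ be the support of $\mu$. The next result shows that orbits outside the support are needed in every counterexample to Question \ref{ques-PS}. Its proof is the usual Baire category argument for points of maximal oscillation; compare \cite[Proposition 21.18]{DGS} and \cite{Win}.

\begin{Prop}\label{prop-Gdelta}
For every dynamical system $(X,f)$, the set
$$\mathcal N=\{\mu\in\cM_f(X):\mu\in V_f(x)\text{ for some }x\in S_\mu\}$$
is $G_\delta$. In particular, if every orbit closure is minimal (for example, if $f$ is minimal or distal), then $\Mdis(f)$ is $G_\delta$.
\end{Prop}
\begin{proof}
Consider the open sets $O_k(\mu)=\bigcup_{n\geq k}\{x:d(\cE_n(x),\mu)<1/k\}$. Their intersection over $k$ is $\{x:\mu\in V_f(x)\}$. Fix a countable base $\mathcal U$ of $X$. We claim that $\mu\in\mathcal N$ if and only if, for all $U\in\mathcal U$ and $k\geq1$,
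\begin{equation}\label{eq-Gdelta}
\mu(U)=0\quad\text{or}\quad\mu(U\cap O_k(\mu))>0.
\end{equation}
Suppose that $x\in S_\mu$, $\mu\in V_f(x)$ and $\mu(U)>0$. Then some iterate of $x$ lies in $U$. It also lies in $S_\mu\cap O_k(\mu)$, so \eqref{eq-Gdelta} holds. Conversely, \eqref{eq-Gdelta} says that each $O_k(\mu)\cap S_\mu$ is dense in $S_\mu$, and Baire's theorem gives $\mu\in\mathcal N$.

The first alternative in \eqref{eq-Gdelta} is a closed condition on $\mu$. If the second holds, there are $n\geq k$, $\eta>0$ and an open set $U'\subseteq U$ with $\mu(U')>0$ on which $d(\cE_n(\cdot),\mu)<1/k-\eta$. It then holds for all measures near $\mu$, so it is an open condition. Hence $\mathcal N$ is $G_\delta$. Finally, if the orbit closure of $x$ is minimal, then it equals $S_\mu$ for every $\mu\in V_f(x)$, so $V_f(x)\subseteq\mathcal N$.
\end{proof}

\section{Comments and questions}\label{sec-comments}

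\subsection{Dimension one}
The bound on the dimension in Theorem \ref{thm-C}(a) is sharp. For a homeomorphism of a compact one-dimensional manifold, Poincar\'e's theory shows that every point is generic for an ergodic measure. So $\Mgen(f)=\Mdis(f)$ is the $G_\delta$ set of ergodic measures. For continuous interval maps, the measures that have generic points were described by Blokh \cite{Blo}.

\subsection{Level sets of Birkhoff averages}
Take $A=B$ in Theorem \ref{thm-A}, with every point generic, and let $\varphi$ be the indicator function of the cylinder $[0]$. The Birkhoff averages of $\varphi$ converge at every point of $X$, and the set of their limits is $A$. Thus the domain of a Birkhoff spectrum can be non-Borel even when the observable is locally constant and there are no irregular points.

\subsection{The real-analytic case}
We have not tried to minimize the dimension in Theorem \ref{thm-E}. Its proof also controls the empirical measures of the points with $\zeta\in G$ only along a subsequence, so it does not show that $\Mgen(f)$ is non-Borel.

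\begin{Ques}
Is $\Mdis(f)$ Borel for every real-analytic diffeomorphism of a compact surface? Is $\Mgen(f)$ Borel for every real-analytic diffeomorphism of a compact manifold?
\end{Ques}

\begin{thebibliography}{99}

\bibitem{AJKM} D. Airey, S. Jackson, D. Kwietniak and B. Mance, \emph{Borel complexity of sets of normal numbers via generic points in subshifts with specification}, Trans. Amer. Math. Soc. 373 (2020), 4561--4584.

\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem{Blo} A. M. Blokh, \emph{The ``spectral'' decomposition for one-dimensional maps}, Dynamics Reported (N.S.) 4, Springer, 1995, 1--59.

\bibitem{CM} J. Chaika and H. Masur, \emph{There exists an interval exchange with a non-ergodic generic measure}, J. Mod. Dyn. 9 (2015), 289--304.

\bibitem{CK} V. Cyr and B. Kra, \emph{Counting generic measures for a subshift of linear growth}, J. Eur. Math. Soc. 21 (2019), 355--380.

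\bibitem{DJKM} K. Deka, S. Jackson, D. Kwietniak and B. Mance, \emph{Borel complexity of sets of points with prescribed Birkhoff averages in Polish dynamical systems with a specification property}, arXiv:2210.08937.

\bibitem{DGS} M. Denker, C. Grillenberger and K. Sigmund, \emph{Ergodic Theory on Compact Spaces}, Lecture Notes in Math. 527, Springer, 1976.

\bibitem{Fur} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. 83 (1961), 573--601.

\bibitem{GK} K. Gelfert and D. Kwietniak, \emph{On density of ergodic measures and generic points}, Ergodic Theory Dynam. Systems 38 (2018), 1745--1767.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{KLO} D. Kwietniak, M. \L{}{a}cka and P. Oprocha, \emph{Generic points for dynamical systems with average shadowing}, Monatsh. Math. 183 (2017), 625--648.

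\bibitem{PS} M. J. Pacifico and D. A. Sanhueza, \emph{Generic points, generated measures, and the Borel hierarchy}, arXiv:2612.45717.

\bibitem{PfS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007), 929--956.

\bibitem{Sig} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974), 285--299.

\bibitem{Tak} F. Takens, \emph{Heteroclinic attractors: time averages and moduli of topological conjugacy}, Bol. Soc. Brasil. Mat. 25 (1994), 107--120.

\bibitem{Win} R. Winkler, \emph{A little topological counterpart of Birkhoff's ergodic theorem}, Unif. Distrib. Theory 5 (2010), 157--162.

\end{thebibliography}

\end{document}
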